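\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}

\title{Circular geodesics of black holes in new massive gravity at generic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the circular geodesics of static, circularly symmetric, asymptotically AdS black holes in New Massive Gravity directly from the field equations, without a closed form for the metric. For $-1/2<m^2l^2<1/2$ the sign of a hair parameter defined on the horizon decides their existence. Positive hair gives exactly one null orbit and exactly one transition from unstable to stable timelike orbits. The Lyapunov exponent of the null orbit exceeds the surface gravity and obeys a sharp upper bound. For $m^2l^2<-1/2$ hair of either sign gives infinitely many null orbits, alternately unstable and stable. At $m^2l^2=-1/2$ we extend the known static classification to the rotating and extremal solutions.
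\end{abstract}

\section{Introduction}\label{sec:introduction}

New Massive Gravity (NMG) \cite{BHT} is a fourth order theory in three dimensions whose vacuum solutions need not have constant curvature. Its black holes can therefore support orbits that are absent in the BTZ spacetime \cite{Cruz}. The best known example is the hairy black hole of Oliva, Tempo and Troncoso (OTT) \cite{Oliva,Giribet}. It is a solution at the special coupling $m^2l^2=-1/2$, where $m^2$ is the mass parameter of the theory and $l$ is the AdS radius.

The null geodesics of the static OTT metric were integrated in \cite{Nakashi}. Ace\~na, L\'opez and Ald\'as \cite{Acena} showed that this metric has circular geodesics only when its hair parameter is positive. They found one unstable null orbit, followed outwards by unstable and then by stable timelike orbits. Similar conclusions for a related charged metric appear in \cite{Hendi}. These works start from an explicit metric, and we know of no corresponding result at other couplings of NMG.

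Here we treat every static, circularly symmetric, asymptotically AdS black hole with a nondegenerate horizon, for all $m^2l^2<1/2$ other than the special value. Let $r_+$ be the horizon radius and $\kappa$ the surface gravity, and define
\begin{equation}\label{defs}
\theta=m^2l^2+\tfrac12,\qquad b=2r_+\left(G^t{}_t-G^\phi{}_\phi\right)\big|_{\rm horizon}.
\end{equation}
For the OTT metric $b$ is the usual hair parameter. We prove the following, with no restriction on the size of $b$.
\begin{enumerate}
\item If $0<\theta<1$ and $b\le0$, there are no timelike or null circular geodesics.
\item If $0<\theta<1$ and $b>0$, there are radii $r_+<r_n<r_s$ with these properties. The only null circular geodesics lie at $r_n$, and they are unstable. Timelike ones exist exactly for $r>r_n$, and they are unstable for $r<r_s$ and stable for $r>r_s$. The Lyapunov exponent at $r_n$ satisfies
\begin{equation}\label{bound}
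\kappa^2<\lambda_n^2<\big(1+\sqrt\theta\big)\kappa^2 ,
\end{equation}
and the constant $1+\sqrt\theta$ is optimal.
\item If $\theta<0$ and $b\ne0$, there are null circular geodesics at infinitely many radii. Far from the horizon they are alternately unstable and stable, and the ratio of consecutive radii tends to $\exp(\pi/\sqrt{-\theta})$. They bound infinitely many bands of timelike circular geodesics. Every sufficiently distant band is unstable inside a single marginal orbit and stable outside it.
\end{enumerate}
At $\theta=0$ we extend the result of \cite{Acena} to the rotating and extremal OTT black holes. We also give a relation between circular geodesics and the isoperimetric circles of \cite{Iso}, which was sought without success in \cite{Acena}.

Section \ref{sec:NMG} reduces the field equations to a first order system, and section \ref{sec:geodesics} expresses the conditions on circular geodesics in its variables. The three statements above are proved in section \ref{sec:static}, which also covers the isoperimetric circles. Section \ref{sec:rotating} deals with rotation, and section \ref{sec:conclusions} contains the conclusions.

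\section{New massive gravity and black hole solutions}\label{sec:NMG}

With the conventions of \cite{Oliva}, the Lagrangian is $R-2\lambda-m^{-2}(R_{\mu\nu}R^{\mu\nu}-\frac38R^2)$, with $m^2\neq0$. The field equations are $G_{\mu\nu}+\lambda g_{\mu\nu}-K_{\mu\nu}/2m^2=0$. In terms of the Schouten tensor $S_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$,
\begin{equation}
K_{\mu\nu}=2\nabla^\rho(\nabla_\rho S_{\mu\nu}-\nabla_\mu S_{\rho\nu})-2({\rm adj}\,S)_{\mu\nu},
\end{equation}
where ${\rm adj}\,S=S^2-({\rm tr}\,S)S+\frac12[({\rm tr}\,S)^2-{\rm tr}\,S^2]\,g$ is the adjugate. We choose units in which the AdS vacuum approached at infinity has $l=1$, so that $\lambda=-1-1/4m^2$. For $U_{\mu\nu}=m^2g_{\mu\nu}-S_{\mu\nu}$ the equations become
\begin{equation}\label{field}
\nabla^\rho(\nabla_\rho U_{\mu\nu}-\nabla_\mu U_{\rho\nu})=\theta^2g_{\mu\nu}-({\rm adj}\,U)_{\mu\nu}.
\end{equation}

The black holes we consider are
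\begin{equation}\label{metric}
ds^2=-A(z)^2dt^2+dz^2+r(z)^2d\phi^2,\qquad 0<z<\infty,
\end{equation}
with $A,r>0$. A nondegenerate horizon at $z=0$ means that $A$ extends to a smooth odd function and $r$ to a smooth even one, with $A'(0)=\kappa>0$ and $r(0)=r_+>0$. We write $p=A'/A$ and $q=r'/r$. By asymptotically AdS we mean only that $p,q\to1$ and $p',q'\to0$ as $z\to\infty$. No rate of decay is assumed.

Let $x=U^t{}_t$, $y=U^\phi{}_\phi$, $w=U^z{}_z$ and $k=1-2\theta$. The components $G^z{}_z$, $G^t{}_t$ and $G^\phi{}_\phi$ are, in this order,
\begin{equation}\label{einstein}
pq=x+y+k,\qquad q'+q^2=y+w+k,\qquad p'+p^2=x+w+k .
\end{equation}
In particular $x,y,w\to\theta$ at infinity. We shall use the abbreviations
\begin{equation}
P=pq,\quad \delta=q-p,\quad s=x+y,\quad h=y-x,\quad u=w-x .
\end{equation}
By the Bianchi identity the Cotton tensor has one independent component $c$, given by
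\begin{equation}\label{cotton}
x'=-c+pu,\qquad y'=c+q(u-h).
\end{equation}
The $tt$, $\phi\phi$ and $zz$ components of \eqref{field} are
\begin{equation}\label{components}
c'+qc=yw-\theta^2,\qquad c'+pc=\theta^2-xw,\qquad \delta c=\theta^2-xy ,
\end{equation}
and its trace is
\begin{equation}\label{trace}
xy+yw+wx=3\theta^2 .
\end{equation}
At $\theta=0$ the static OTT solution has $A^2=(r')^2=r^2+br-\mu$, with $x=w=c=0$ and $h=b/2r$. This agrees with the definition $b=2r_+h(0)$ in \eqref{defs}.

For the rest of this section $\theta\ne0$. Then \eqref{trace} is a two-sheeted hyperboloid, and the solution lies on the sheet containing $(\theta,\theta,\theta)$. Since $s(x+w)=x^2+3\theta^2$, both $s$ and $x+w$ have the sign of $\theta$. Equation \eqref{trace} and the last of \eqref{components} give
\begin{equation}\label{algebra}
\begin{gathered}
sw=2\theta^2+\delta c,\qquad s^2=4\theta^2+h^2-4\delta c,\\
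su=3\delta c+xh,\qquad s(h-u)=yh-3\delta c .
\end{gathered}
\end{equation}
From \eqref{einstein}--\eqref{components} we then obtain
\begin{align}
\delta'&=h-(p+q)\delta,\qquad\mbox{that is,}\qquad (Ar\delta)'=Arh,\label{eqdelta}\\
h'&=2c-qh+\delta u=\Big(2+\frac{3\delta^2}{s}\Big)c-\Big(q-\frac{\delta x}{s}\Big)h,\label{eqh}\\
c'&=\tfrac12wh-\tfrac12(p+q)c .\label{eqc}
\end{align}
Along a given solution, \eqref{eqh} and \eqref{eqc} form a linear homogeneous system for $(h,c)$. So if $b\neq0$, these two functions never vanish together at any $z>0$.

On the horizon, whose values we mark with a subscript $0$, regularity and \eqref{eqc} give
\begin{equation}\label{horizon}
w_0=x_0,\qquad x_0^2+2x_0y_0=3\theta^2,\qquad c_0=0,\qquad c'(0)=\tfrac13x_0h_0 .
\end{equation}
There is also a first integral, of the type produced by the linear transformations of $(t,\phi)$ \cite{Clement}:
\begin{equation}\label{charge}
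Q=Ar\left[ph-\delta(x+k)-2c\right]=\kappa r_+(y_0+k).
\end{equation}
Indeed, applying $d/dz+p+q$ to the three terms in the bracket gives $(x+w+k)h+2pc+p\delta u$, then $-h(x+k)+\delta c-p\delta u$, and then $-wh-(p+q)c$. These add to zero.

It remains to identify the case $b=0$ and to check that the class with $b\ne0$ is not empty. Near the horizon use $\varrho=p^{-2}$ and $\tau=\ln A$. With $P=s+k$ and $w=(3\theta^2-xy)/s$ we have
\begin{equation}
\begin{gathered}
\frac{d\varrho}{d\tau}=2\varrho\left[1-\varrho(x+w+k)\right],\qquad
\frac{dx}{d\tau}=u-\varrho\,\frac{xy-\theta^2}{1-\varrho P},\\
\frac{dy}{d\tau}=\varrho\left[P(u-h)+\frac{xy-\theta^2}{1-\varrho P}\right].
\end{gathered}
\end{equation}
The horizon data form the curve of equilibria $\varrho=u=0$, with eigenvalues $2,-2,0$. Each equilibrium has a unique one dimensional strong unstable manifold, an analytic graph over $\varrho$ that depends continuously on $x_0$ \cite{Fenichel}. A regular horizon has $\varrho\sim z^2\propto A^2$, so it lies on this manifold. Conversely, the manifold defines a metric with a regular horizon that satisfies the $zz$ and trace equations. The other two equations follow because the field equations are divergence free and $\delta\ne0$ near the horizon, and all of them persist by analyticity.

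Thus $b/r_+=3(\theta^2-x_0^2)/x_0$ fixes the solution up to rescalings of $A$ and $r$. In particular $b=0$ is BTZ, with $A=\kappa\sinh z$ and $r=r_+\cosh z$. Near the vacuum, \eqref{algebra} and $(p+q)^2=4(s+k)+\delta^2$ close the system \eqref{eqdelta}--\eqref{eqc}, whose linearization is
\begin{equation}\label{linear}
\delta'=h-2\delta,\qquad h'=2c-h,\qquad c'=\tfrac12\theta h-c .
\end{equation}
Its exponents are $-2$ and $-1\pm\sqrt\theta$. The last two belong to the massive graviton, for which $\theta=0$ is the Breitenlohner--Freedman bound \cite{Waves}. For $\theta<1$ the vacuum is therefore attracting. The BTZ solution converges to it, and so does every solution with $|b|/r_+$ small enough.

\section{Circular geodesics}\label{sec:geodesics}

Let a dot denote the derivative with respect to an affine parameter, and let $\epsilon=1$ for timelike and $\epsilon=0$ for null geodesics. With the constants of motion $E=A^2\dot t$ and $L=r^2\dot\phi$,
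\begin{equation}
\dot z^2=V=\frac{E^2}{A^2}-\frac{L^2}{r^2}-\epsilon,\qquad V'=-2p(V+\epsilon)+\frac{2\delta L^2}{r^2}.
\end{equation}
A circular geodesic has $V=V'=0$. It is stable if $V''<0$. If $V''>0$ it is unstable, with Lyapunov exponent $(V''/2\dot t^2)^{1/2}$ \cite{Cardoso}.

Null circular geodesics lie at the zeros of $\delta$. There $V''=2L^2h/r^2$, so they are stable if $h<0$, and unstable if $h>0$, with
\begin{equation}\label{lyap}
\lambda_n^2=A^2h .
\end{equation}
Where $p>0$, timelike circular geodesics exist exactly when $\delta>0$. They have $L^2=r^2p/\delta$ and $E^2=A^2q/\delta$, and
\begin{equation}\label{Sigma}
V''=-\frac{2\Sigma}{\delta},\qquad \Sigma=\delta(4P+u)-qh .
\end{equation}
Stability is thus the condition $\Sigma>0$.

To count the changes of stability we need $\Sigma'$ at the zeros of $\Sigma$. Equations \eqref{einstein} and \eqref{cotton} give
\begin{equation}
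P'=(p+q)u-qh,\qquad q'=u-q\delta,\qquad u'=(x+w)'+h'-P',
\end{equation}
and differentiating \eqref{trace} gives
\begin{equation}
s\,(x+w)'=-2xc-pu^2+q(x+w)(h-u).
\end{equation}
Where $\Sigma=0$, these together with \eqref{eqdelta} and \eqref{eqh} yield
\begin{equation}
\Sigma'=3q(2p-q)h+(2p+3q)\delta u-2pc+\delta\,(x+w)' .
\end{equation}
Substituting $qh=\delta(4P+u)$ and writing $\chi=c/\delta$, we get
\begin{equation}\label{slope}
\frac{\Sigma'}{\delta}=12P(2p-q)+8pu-2p\chi-\frac{2x\delta\chi+pu^2-q(x+w)(h-u)}{s}.
\end{equation}
At the same points $ph=\delta(4P+u-h)$. Since $x+k=P-y$, the first integral \eqref{charge} takes the form
\begin{equation}\label{chi}
2\chi=3P+w-\frac{Q}{Ar\delta}.
\end{equation}

\section{Static black holes}\label{sec:static}

Until section \ref{sec:below} we assume $0<\theta<1$ and write $\nu=\sqrt\theta$. Note that $k>-\theta$. Two sign properties hold throughout the exterior.

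First, $p$ and $q$ are positive. By \eqref{horizon}, $s_0=(3\theta^2+x_0^2)/2x_0\ge\sqrt3\,\theta$, so $P_0=s_0+k>0$, and $p,q>0$ near the horizon. At a first zero of $P$ we would have $0<s=-k<\theta$. Then \eqref{trace} gives
\begin{equation}
s(w-y)=3\theta^2-s^2+x^2>0,\qquad s(w-x)=3\theta^2-s^2+y^2>0 .
\end{equation}
By \eqref{einstein}, $p'=w-y>0$ if $p$ vanishes there, and $q'=w-x>0$ if $q$ does. Neither can happen at a first zero. In particular $r$ increases with $z$.

Second, if $b\ne0$ then $h$ and $c$ have the sign of $b$. This holds for small $z>0$ by \eqref{horizon}. Consider the first point at which one of them vanishes, and recall that the other does not. If $h=0$, then $h'$ has the sign of $c$ by \eqref{eqh}. If $c=0$, then $w=2\theta^2/s>0$, and $c'$ has the sign of $h$ by \eqref{eqc}. In both cases the derivative has the wrong sign for a first zero.

\subsection{Timelike circular geodesics}\label{sec:timelike}

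The function $Ar\delta$ starts from $-\kappa r_+$ and has derivative $Arh$. If $b\le0$ it stays negative, so there are no circular geodesics of either type. This proves statement 1.

Let now $b>0$, so that $Ar\delta$ is strictly increasing. The coefficients in \eqref{eqh} and \eqref{eqc} converge to those in \eqref{linear}. Hence $Z_\pm=h\pm2c/\nu$ satisfy $|Z_-|<Z_+$ and
\begin{equation}
Z_\pm'=(-1\pm\nu)Z_\pm+o(Z_+).
\end{equation}
Then $(Z_-/Z_+)'=-2\nu Z_-/Z_++o(1)$, so this ratio tends to zero. It follows that $2c/h\to\nu$ and $h'/h\to\nu-1$, and the logarithmic derivative of $Arh$ tends to $1+\nu$. Therefore $Ar\delta\to\infty$, and $h/\delta\to1+\nu$ by l'H\^opital's rule.

So $\delta$ has exactly one zero $z_n$, and timelike circular geodesics exist exactly for $z>z_n$. At the two ends of this range
\begin{equation}\label{ends}
\Sigma(z_n)=-qh<0,\qquad \lim_{z\to\infty}\frac{\Sigma}{\delta}=3-\nu>0 .
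\end{equation}
We show next that $\Sigma'>0$ at every zero of $\Sigma$ in the range, so that there is only one.

We begin with three facts. For $z>z_n$ we have $u>0$. If $x\ge0$ this follows from $su=3\delta c+xh$, and if $x<0$ it follows from $su=3\theta^2-x(s+y)$. Next, $y_0>x_0>0$ and \eqref{horizon} imply $y_0>\theta$, so $Q>0$. Finally, \eqref{trace} gives the identity
\begin{equation}
(7x+y+4w)^2=36\theta^2+(x+y-2w)^2+12(2x+w)^2 ,
\end{equation}
so $7x+y+4w\ge6\theta$ on our sheet. Together with $P>s-\theta$ this gives
\begin{equation}\label{linearbound}
6P+4u>5h .
\end{equation}

Fix a zero of $\Sigma$. From here on we use only pointwise relations and inequalities that are homogeneous when $p,q,\delta$ have weight one, $x,y,w,\theta,k,\chi$ have weight two, and $c$ has weight three. We may therefore set $q=1$. Then $P=p\in(0,1)$ and $\delta=1-p$. With $Y=4p+u$, the condition $\Sigma=0$ reads $h=\delta Y$. Inequality \eqref{linearbound} becomes $(5p-1)Y>10p$, so
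\begin{equation}\label{Y}
p>\frac15,\qquad Y>\frac{10p}{5p-1}>\frac52 .
\end{equation}
Because $Q>0$, equation \eqref{chi} gives
\begin{equation}\label{chibound}
2\chi<Y+x-p ,
\end{equation}
and consequently
\begin{equation}
3\delta c=3\delta^2\chi<\frac{3}{2Y}\,h(h+\delta x)<\frac35\,h(h+\delta x).
\end{equation}
If $x\ge0$, then $h+\delta x\le y$, so $3\delta c<yh$, and also $h\le s$. If $x<0$, then $\delta c<h^2/5$, and \eqref{algebra} gives $s>h/\sqrt5$. Hence $y=(s+h)/2>3h/5$, and again $3\delta c<yh$. By the last identity in \eqref{algebra}, in both cases
\begin{equation}\label{ubound}
0<u<h<\sqrt5\,s .
\end{equation}
Thus $x$ and $w$ are both smaller than $y$, and \eqref{trace} forces $\theta<y$. Then $p>s-\theta>x$, and \eqref{chibound} reduces to $2\chi<Y$.

We insert these bounds in \eqref{slope}, using also $2x<s$, $x+w>0$ and $8-\sqrt5>11/2$:
\begin{equation}
\begin{aligned}
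\frac{\Sigma'}{\delta}&>12p(2p-1)+(8-\sqrt5)\,pu-(1+p)\chi\\
&>12p(2p-1)+\tfrac{11}{2}\,p\,(Y-4p)-\tfrac12(1+p)Y\\
&=2p^2-12p+\tfrac12(10p-1)Y .
\end{aligned}
\end{equation}
By \eqref{Y}, the last term exceeds $10p+5p/(5p-1)$, and hence exceeds $10p+1$. Therefore
\begin{equation}
\frac{\Sigma'}{\delta}>2p^2-2p+1>0 .
\end{equation}
In view of \eqref{ends}, $\Sigma$ has exactly one zero $z_s>z_n$. The timelike circular geodesics are unstable for $z_n<z<z_s$ and stable for $z>z_s$.

\subsection{Null circular geodesics}

For $b>0$ the only null circular geodesics are at $z_n$, and they are unstable because $h>0$. To estimate $\lambda_n$ we use the Gaussian curvature of the optical metric, which is known to control the stability of such orbits \cite{Qiao,Cunha}. For \eqref{metric} this curvature is $-A^2(h-p\delta)$. It equals $-\kappa^2$ on the horizon and $-\lambda_n^2$ at $z_n$. Equations \eqref{einstein}, \eqref{eqdelta} and \eqref{eqh} give $[A^2(h-p\delta)]'=2A^2c$, and so
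\begin{equation}\label{sumrule}
\lambda_n^2=\kappa^2+\int_0^{z_n}2A^2c\,dz .
\end{equation}
Since $c>0$, this proves the lower bound in \eqref{bound}. For the OTT metric $c=0$, and $\lambda_n=\kappa$.

For the upper bound consider $0<z<z_n$, where $\delta c<0$. There \eqref{algebra} gives $s>2\theta$, $w<\theta$ and $h>u$. Thus $P=s+k>1$, and $p>1$ because $p>q$. The ratio $\zeta=c/h$ is positive, vanishes on the horizon, and satisfies
\begin{equation}\label{riccati}
\zeta'=\frac w2-\Big(2+\frac{3\delta^2}{s}\Big)\zeta^2+\frac{\delta h}{2s}\,\zeta<\frac\theta2-2\zeta^2 .
\end{equation}
It follows that $\zeta<\nu/2$, and then
\begin{equation}\label{compare}
(A^2h)'=A^2\left[2c+ph-\delta(h-u)\right]>\Big(1+\frac1\nu\Big)\,2A^2c .
\end{equation}
Integrating, and using \eqref{lyap} and \eqref{sumrule}, we find $\lambda_n^2>(1+1/\nu)(\lambda_n^2-\kappa^2)$. This is the upper bound in \eqref{bound}.

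The bound is approached as $b\to0^+$ at fixed $r_+$ and $\kappa$. In this limit the solution tends to BTZ on bounded intervals. So $z_n\to\infty$, and any bounded interval contributes $o(1)$ to the integrals of both sides of \eqref{compare}. Because the vacuum is attracting, $\delta$, $h$ and $c$ are uniformly as small as we like beyond a sufficiently large fixed $z$. After a further fixed interval, the equation in \eqref{riccati} keeps $\zeta$ as close as we like to $\nu/2$. From there to $z_n$ the ratio of the two sides of \eqref{compare} is arbitrarily close to one. Hence $\lambda_n^2/\kappa^2\to1+\nu$, which completes the proof of statement 2.

\subsection{Below the special point}\label{sec:below}

Let $\theta=-\omega^2$ with $\omega>0$, and let $b\ne0$. The function $Z=h+2ic/\omega$ never vanishes, and by \eqref{eqh} and \eqref{eqc}
\begin{equation}
Z'=-(1+i\omega)Z+o(|Z|),\qquad z\to\infty .
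\end{equation}
By \eqref{eqdelta}, the difference $D=\delta-{\rm Re}\,[Z/(1-i\omega)]$ satisfies $D'=-(p+q)D+o(|Z|)$. Since $|Z|'/|Z|\to-1$, we have
\begin{equation}
(D/|Z|)'=(-1+o(1))\,D/|Z|+o(1),
\end{equation}
and so $D=o(|Z|)$. Let $\psi$ be a continuous argument of $Z/(1-i\omega)$. Then $\psi'\to-\omega$ and
\begin{equation}
\frac{\delta}{|Z|}=\frac{\cos\psi}{\sqrt{1+\omega^2}}+o(1),\qquad
\frac{h}{|Z|}=\frac{\cos\psi+\omega\sin\psi}{\sqrt{1+\omega^2}} .
\end{equation}
For large $z$, therefore, $\delta$ changes sign near each zero of $\cos\psi$ and vanishes nowhere else. At a zero of $\delta$ the derivative $\delta'=h$ has the sign of $\sin\psi$, so there is exactly one zero each time. These null circular geodesics are alternately unstable and stable. Their separation in $z$ tends to $\pi/\omega$, and since $q\to1$ the ratio of their radii tends to $\exp(\pi/\omega)$.

For large $z$ we have $p,q>0$. The timelike circular geodesics then fill the bands where $\delta>0$, each running from an unstable null orbit to the next stable one. At the edges $\Sigma=-qh$, which is negative at the inner edge and positive at the outer one.

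Consider the zeros of $\Sigma$ in these bands as $z\to\infty$. There $h/\delta\to4$, and \eqref{chi} shows that $|Z|\le C(\delta+1/Ar)$ for some constant $C$. The logarithmic derivative of $Ar|Z|$ tends to $1$, so $Ar|Z|\to\infty$, and hence $Ar\delta\to\infty$ along these zeros. Then \eqref{chi} gives $2\chi\to3+\theta$, and \eqref{slope} gives
\begin{equation}
\Sigma'/\delta\to9-\theta>0 .
\end{equation}
Each sufficiently distant band thus contains exactly one zero of $\Sigma$. This proves statement 3.

\subsection{Isoperimetric surfaces}

A circle of constant $z$ in a slice of constant $t$ has geodesic curvature $q$, and the slice has Gaussian curvature $-(q'+q^2)$. Under area preserving deformations, the second variation of its length is proportional to $\oint[(\partial_\phi\eta)^2-I\eta^2]\,d\phi$, where $\eta$ has zero mean and
\begin{equation}
I=-r^2q'=r^2(q\delta-u).
\end{equation}
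The circle is therefore stable exactly when $I\le1$.

Along a timelike circular geodesic, the covariant derivative of the unit vector $\partial_z$ is orthogonal to the velocity and has squared norm $q^2L^2/r^2-p^2E^2/A^2=P$. A gyroscope thus turns relative to the radial direction at the proper rate $\sqrt P$. One orbit takes the proper time $2\pi r\sqrt{\delta/p}$, so the angle turned per orbit is $\Theta=2\pi r\sqrt{q\delta}$. We obtain
\begin{equation}
I=\Big(\frac{\Theta}{2\pi}\Big)^2-r^2u .
\end{equation}
The OTT metric has $u=0$. Its isoperimetric circles therefore lose stability exactly where the gyroscope makes one full turn per orbit. Here $(\Theta/2\pi)^2=br/2-\mu$, which gives the critical radius $2(1+\mu)/b$ of \cite{Iso,Acena}. For $0<\theta<1$ we showed that $u>0$ wherever timelike circular geodesics exist, so $\Theta\le2\pi$ remains sufficient for stability.

\section{Rotating black hole}\label{sec:rotating}

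At $\theta=0$ the rotating OTT solution \cite{Oliva,Giribet} is
\begin{equation}
ds^2=-NFdt^2+\frac{dr^2}{F}+r^2\Big(d\phi-\frac{a(\mu-b\sigma)}{2r^2}dt\Big)^2 ,
\end{equation}
where $|a|\le1$, $\xi=\sqrt{1-a^2}$, and
\begin{equation}
\begin{gathered}
N=\Big[1+\frac{b(1-\xi)}{4\sigma}\Big]^2,\qquad \sigma^2=r^2-\frac\mu2(1-\xi)-\frac{b^2}{16}(1-\xi)^2,\\
F=\frac{\sigma^2}{r^2}\Big[\sigma^2+\frac b2(1+\xi)\sigma+\frac{b^2}{16}(1-\xi)^2-\mu\xi\Big].
\end{gathered}
\end{equation}
For $|a|<1$ it is a boost of a static solution \cite{Oliva}, but the extremal case $|a|=1$ is not a finite boost. To treat both at once, put
\begin{equation}
\rho=\sigma+\tfrac14b(1-\xi),\quad \bar\mu=\mu+\tfrac14b^2(1-\xi),\quad W=b\rho-\bar\mu,\quad f=\rho^2+\xi W,
\end{equation}
and choose $\alpha,\beta$ with $\alpha^2=(1+\xi)/2$, $\beta^2=(1-\xi)/2$ and $2\alpha\beta=a$. Then $r^2=\rho^2-\beta^2W$, $NF=\rho^2f/r^2$ and $dr^2/F=d\rho^2/f$, so
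\begin{equation}
ds^2=\rho^2(-dt^2+d\phi^2)-W(\alpha\,dt-\beta\,d\phi)^2+\frac{d\rho^2}{f}.
\end{equation}
We take $\bar\mu>0$ if $b>0$ and $\bar\mu\ge-\xi b^2/4$ if $b\le0$, and we leave aside the massless BTZ case $b=\mu=0$. The exterior is the region beyond the largest root of $f$. In it $\rho$, $f$ and $f'=2\rho+\xi b$ are positive, where primes now denote $d/d\rho$.

Let $E=-\dot x_t$ and $L=\dot x_\phi$, and put $J=\alpha L-\beta E$. Inverting the metric and using $(\alpha E-\beta L)^2-J^2=\xi(E^2-L^2)$, we find
\begin{equation}
\dot\rho^2=V=E^2-L^2-\frac{J^2W}{\rho^2}-\epsilon f,\qquad V'=\frac{J^2(b\rho-2\bar\mu)}{\rho^3}-\epsilon f' .
\end{equation}
If $J=0$, a circular geodesic must be null with $E^2=L^2$, which requires $\xi=0$. In that case $V$ vanishes identically. The extremal black hole thus has a neutrally stable null circular geodesic at every radius, for every $b$.

Suppose $J\ne0$. If $b<0$, then $b\rho-2\bar\mu\le bf'/2<0$, and if $b=0$, then $b\rho-2\bar\mu=-2\mu<0$. In both cases there are no circular geodesics. If $b>0$, the null ones lie at $\rho_n=2\bar\mu/b$, which is in the exterior. They are unstable, since $V''=2\bar\mu J^2/\rho_n^4$. The timelike ones lie at $\rho>\rho_n$ and have $J^2=\rho^3f'/(b\rho-2\bar\mu)$.

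In both cases $V=0$ fixes a positive value of $E^2-L^2$. Up to reversal and rescaling of the affine parameter, this leaves two orbits at each radius if $\xi>0$, and one if $\xi=0$. For the timelike orbits, $V''<0$ is equivalent to
\begin{equation}
3b\rho^2+(\xi b^2-8\bar\mu)\rho-3\xi b\bar\mu>0 .
\end{equation}
The left side equals $-\bar\mu f'(\rho_n)<0$ at $\rho_n$. Hence the orbits are unstable for $\rho_n<\rho<\rho_s$ and stable for $\rho>\rho_s$, where
\begin{equation}
\rho_s=\frac{8\bar\mu-\xi b^2+\sqrt{\xi^2b^4+20\xi b^2\bar\mu+64\bar\mu^2}}{6b}.
\end{equation}
The two senses of rotation share the same $\rho_n$ and $\rho_s$. For $\xi=1$ these are the radii found in \cite{Acena}, and at extremality $\rho_s=4\rho_n/3$.

\section{Conclusions}\label{sec:conclusions}

The pattern found in \cite{Acena} for one explicit metric follows from the field equations of NMG in the whole range $-1/2<m^2l^2<1/2$. A single curvature component on the horizon decides whether circular geodesics exist. When they do, there is one null orbit and one innermost stable orbit, up to the sense of rotation. The pattern fails for $m^2l^2<-1/2$, where the hair oscillates and either sign produces infinitely many bands of orbits. The OTT black hole sits at the boundary between the two regimes.

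The orbits also carry information about the coupling. By \eqref{Sigma} and \eqref{ends}, the squared proper frequency of radial oscillations tends to $(3-\sqrt\theta)/l^2$ at large radius when $0<\theta<1$. In that range \eqref{bound} shows that the inequality $\lambda\le\kappa$, known for particles held near a horizon \cite{Hashimoto}, is violated by every null circular geodesic, though by a factor smaller than $\sqrt2$. Bounds for light orbits in general relativity, obtained from energy conditions, can be found in \cite{Gallo}.

Stability here refers to test particles, and we make no claim about the stability of the black holes themselves. We have not treated $m^2l^2\ge1/2$, nor solutions outside the OTT family at the special point. At generic coupling, degenerate horizons and rotating solutions that are not locally static remain open.

\end{document}
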